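\documentclass{amsproc}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\def\Real{\mathbb{R}}
\def\so{\mathfrak{so}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\p{\partial}

\title{A short proof of the classification of third-order symmetric Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Galaev's theorem that a locally indecomposable third-order symmetric Lorentzian manifold is a plane wave whose profile is quadratic in the wave parameter. The first step works in every order: a simply connected, locally indecomposable, $k$-th order symmetric Lorentzian manifold of dimension at least three, with $k\geq 2$, has a parallel null vector field.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian manifold with curvature tensor $R$ is called $k$-th order symmetric if
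$$\nabla^kR=0,\qquad \nabla^{k-1}R\neq 0.$$
In Riemannian signature this forces $k=1$ \cite{NO,Tanno}. In Lorentzian signature, plane waves give examples of every order.

J.~M.~M.~Senovilla \cite{Sen08} showed that second-order symmetric Lorentzian manifolds have a parallel null vector field, and conjectured the same for higher orders. The second-order spaces were then classified by D.~V.~Alekseevsky and A.~S.~Galaev \cite{AG}, and by O.~F.~Blanco, M.~S\'anchez and J.~M.~M.~Senovilla \cite{BSS}. The third-order case was settled by Galaev \cite{Gal}. Our purpose is to give a simpler proof of his result, which is the following.

\begin{Th}\label{ThMain}
A locally indecomposable Lorentzian manifold $(M,g)$ of dimension $n+2\geq 3$ is third-order symmetric if and only if every point has a neighborhood with coordinates $v,x^1,\dots,x^n,u$ in which
$$g=2dvdu+\sum_{i=1}^n(dx^i)^2+(H_{2ij}u^2+H_{1ij}u+H_{0ij})x^ix^j(du)^2,$$
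for constant real symmetric matrices $H_2\neq 0$, $H_1$, $H_0$. The matrix $H_2$ may be taken diagonal.
\end{Th}

The decomposable case reduces to the indecomposable one by the theorem of Wu \cite{Wu}, because Riemannian factors are locally symmetric.

We keep the plan of \cite{AG,Gal}: find a parallel null vector field, show that the manifold is a pp-wave, and solve for the metric. The first two steps are the following theorems.

\begin{Th}\label{ThParal}
Let $(M,g)$ be a simply connected, locally indecomposable, $k$-th order symmetric Lorentzian manifold of dimension at least $3$, where $k\geq 2$. Then $(M,g)$ has a parallel null vector field.
\end{Th}

\begin{Th}\label{ThPP}
Let $(M,g)$ be a locally indecomposable Lorentzian manifold of dimension at least $3$ with $\nabla^3R=0$ and with a parallel null vector field $p$. Then the bundle $p^\perp/\Real p$ is flat, that is, $(M,g)$ is a pp-wave.
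\end{Th}

In \cite{Gal} these steps are carried out by computing the holonomy-invariant candidates for $\nabla^2R$, one type of holonomy algebra at a time. That computation uses the structure of the spaces of algebraic curvature tensors and of their covariant derivatives, the fact that the orthogonal part of the holonomy algebra is a Riemannian holonomy algebra, adapted Walker coordinates, Berger's list of Riemannian holonomy algebras with tables of representations, and the second-order results. None of these is needed here.

Two observations replace them. First, if there is no parallel null vector field, then every parallel tensor is invariant under the whole Lorentz algebra. This produces a homothetic vector field, which is incompatible with $\nabla^{k-1}R\neq0$. The use of homotheties for this purpose goes back to \cite{NO,Tanno}, see also \cite[Sect.~2.3]{Sen08}. Second, there is no need to determine $\nabla^2R$. It is enough to look at the curvature $\rho$ of $p^\perp/\Real p$, and one short argument shows in turn that $\nabla^2\rho$, $\nabla\rho$ and $\rho$ vanish.

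Theorem \ref{ThParal} confirms Senovilla's conjecture for the manifolds in its statement. It is due to \cite{Sen08} for $k=2$ and to \cite{Gal} for $k=3$; we have not found it in the literature for $k\geq 4$. A partial result for arbitrary $k$ is given in \cite{Sen23}. The case $k=2$ is extended to connections with torsion in \cite{GrL}, also by studying invariants of weakly irreducible algebras.

\section{Holonomy algebras and their invariant tensors}\label{secHol}

Manifolds are connected and of dimension $n+2\geq3$. Fix $x\in M$, put $V=T_xM$, and let $\g\subset\so(V)$ be the holonomy algebra. Local indecomposability means that $\g$ is weakly irreducible: it preserves no proper nonzero nondegenerate subspace of $V$. The algebra $\g$ contains the endomorphisms $(\nabla^d_{W_1,\dots,W_d}R)(U,U')$, $d\geq 0$, and it annihilates the values of parallel tensor fields. If $M$ is simply connected, then every tensor annihilated by $\g$ extends to a parallel field.

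Bivectors act on $V$ by $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. Given null vectors $p,q$ with $g(p,q)=1$, let $E$ be their orthogonal complement. The stabilizer of the line $\Real p$ in $\so(V)$ is $\Real p\wedge q+\so(E)+p\wedge E$. The subspace $p\wedge E$ does not depend on the choice of $q$. We use three standard facts.

\begin{itemize}
\item[(A)] If $\g$ is irreducible, then $\g=\so(V)$ \cite{DO}.

\item[(B)] If $\g$ is weakly irreducible but not irreducible, then it preserves exactly one null line $\Real p$, and either $p\wedge E\subset\g$, or, for a suitable $q$,
\begin{equation}\label{type4}
\g=\{A+p\wedge\psi(A)\mid A\in\h\}+p\wedge E_1 .
\end{equation}
Here $E=E_1\oplus E_2$ is an orthogonal decomposition, $\h\subset\so(E_1)$ is a subalgebra, and $\psi:\h\to E_2$ is a surjective linear map \cite{BBI}.

\item[(C)] If $p$ is a parallel null vector field and the connection induced on $p^\perp/\Real p$ is flat, then locally
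\begin{equation}\label{pp}
g=2dvdu+\sum_{i=1}^n(dx^i)^2+H(du)^2,\qquad \p_vH=0,
\end{equation}
see \cite[Sect.~5.4]{ESI}. Such manifolds are called pp-waves.
\end{itemize}

\begin{Lem}\label{LemInv}
Let $\g$ be weakly irreducible, and let $t$ be a tensor over $V$ annihilated by $\g$.
\begin{enumerate}
\item If $\g$ annihilates no null vector, then $\so(V)$ annihilates $t$.
\item If $\g$ annihilates a null vector $p$, then $p\wedge E$ annihilates $t$. This also holds for tensors $t$ with values in $\so(p^\perp/\Real p)$.
\end{enumerate}
\end{Lem}

{\bf Proof.} (1) By (A) we may assume that $\g$ is as in (B). Since $\g p\neq0$, the algebra $\g$ is not of the form \eqref{type4}. So it contains $p\wedge E$ and an element $p\wedge q+A$ with $A\in\so(E)$. On tensors, $p\wedge q$ and $A$ commute and are diagonalizable over $\mathbb C$, with real and imaginary eigenvalues respectively. Hence $p\wedge q$ annihilates $t$.

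For $0\neq X\in E$, the elements $p\wedge X$, $p\wedge q$, $q\wedge X$ span a copy of $\mathfrak{sl}(2,\Real)$. For this algebra $t$ is a highest weight vector of weight zero, so $q\wedge X$ annihilates $t$ too. Finally, $p\wedge E$ and $q\wedge E$ generate $\so(V)$.

(2) Only the case \eqref{type4} needs a proof. Since $A\psi(A)=0$, the elements $A$ and $p\wedge\psi(A)$ commute. The first acts semisimply and the second acts nilpotently. As their sum annihilates $t$, so does each of them. Thus $t$ is annihilated by $p\wedge E_2$ as well as by $p\wedge E_1$. \qed

\medskip

Part (2) reflects the known fact that algebraic weakly irreducible holonomy groups contain $\exp(p\wedge E)$, see \cite[Sect.~2]{AG}.

\section{Proof of Theorem \ref{ThParal}}

Suppose that there is no parallel null vector field. Put $T=\nabla^{k-2}R$ and $S=\nabla T$, where $R$ is regarded as a tensor of type $(1,3)$. Then $S$ is a nonzero parallel tensor of type $(1,k+2)$. By Lemma \ref{LemInv}(1), $S_x$ is annihilated by $\so(V)$. In other words, the nonzero map
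$$\iota:V\to\mathcal W,\qquad \iota(X)=(\nabla_XT)_x,$$
into the space $\mathcal W$ of tensors of type $(1,k+1)$ is $\so(V)$-equivariant.

The module $V$ is irreducible, so $\iota$ is injective. The algebra $\so(V)$ is semisimple, so $\mathcal W$ is completely reducible, and there is an equivariant map $\pi:\mathcal W\to V$ with $\pi\circ\iota={\rm id}$. Extend $\pi$ to a parallel field. The vector field $\xi=\pi(T)$ then satisfies
$$\nabla_X\xi=\pi(\nabla_XT)=X\qquad\text{for all }X\in TM.$$
Hence $\mathcal L_\xi g=2g$. The local flow of $\xi$ consists of homotheties, so it preserves $\nabla$, $R$ and $S$. Since $S$ has $k+2$ covariant indices and one contravariant index,
$$0=\mathcal L_\xi S=\nabla_\xi S+(k+2)S-S=(k+1)S,$$
a contradiction. \qed

\section{Three algebraic lemmas}\label{secAlg}

Fix $p$, $q$ and $E$ as in Section \ref{secHol}, and identify $V/\Real p$ with $E\oplus\Real q$. On this space the element $p\wedge X$, $X\in E$, sends $q$ to $X$ and $E$ to zero. We consider multilinear forms on $V/\Real p$ with values in $\Real$ or in $\so(E)$; the action of $p\wedge E$ on the values is trivial.

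\begin{Lem}\label{LemZ}
Let $t$ be such a form, annihilated by $p\wedge E$. If $t$ vanishes whenever $q$ is put in each of some fixed places, then $t$ vanishes whenever one and the same vector $Z$ is put in each of these places.
\end{Lem}

{\bf Proof.} The form $t$ is invariant under $\exp(p\wedge X)$, which maps $q$ to $q+X$. So the claim holds for all multiples $Z$ of vectors in $q+E$, and these are dense. \qed

\begin{Lem}\label{LemS}
Let $S$ be a real $6$-linear form on $V/\Real p$ annihilated by $p\wedge E$. Suppose that in its last five arguments $S$ has the symmetries of $\nabla R$, including both Bianchi identities. Then $S$ vanishes on every tuple of vectors from $E\cup\{q\}$ in which $q$ occurs at most twice.
\end{Lem}

{\bf Proof.} Write $S=\sum_w S_w$, where $S_w$ agrees with $S$ on the tuples from $E\cup\{q\}$ containing $q$ exactly $w$ times, and vanishes on the other such tuples. Each $S_w$ has the symmetries of $S$. The form $(p\wedge X)\cdot S_w$ can be nonzero only on tuples containing $q$ exactly $w+1$ times. Therefore each $S_w$ is annihilated by $p\wedge E$.

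Let $w\leq2$. Then $S_w(\,\cdot\,,q;\,\cdot\,,q,q,\,\cdot\,)=0$. Fix the first argument of $S_w$ arbitrarily, and call the resulting $5$-linear form $\sigma$. By Lemma \ref{LemZ},
\begin{equation}\label{Jac}
\sigma(Z;U,Z,Z,U)=0\qquad\text{for all }U,Z.
\end{equation}
It is classical that this implies $\sigma=0$, see e.g. \cite{VW}; we recall the argument. Put
$$a=\sigma(W;U,Z,Z,U),\qquad b=\sigma(Z;U,W,Z,U),\qquad c=\sigma(U;Z,W,U,Z).$$
Differentiating \eqref{Jac} with respect to $Z$ in the direction $W$ gives $a+2b=0$. Interchanging $U$ and $Z$ gives $a+2c=0$. The second Bianchi identity gives $a=b+c$. Hence $a=0$. So the algebraic curvature tensor $\sigma(W;\cdot)$ vanishes on all tuples $(U,Z,Z,U)$, and is therefore zero. Thus $S_0=S_1=S_2=0$. \qed

\medskip

For maps with values in a Riemannian holonomy algebra, the next statement is derived in \cite{Gal} from the structure theory of \cite{Gal10}. It has a direct proof.

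\begin{Lem}\label{LemP}
Let $P:E\to\so(E)$ be a linear map such that, for all $X,Y,Z\in E$,
\begin{gather}
g(P(X)Y,Z)+g(P(Y)Z,X)+g(P(Z)X,Y)=0,\label{cyc}\\
[P(X),P(Y)]=P(P(X)Y).\label{equiv}
\end{gather}
Then $P=0$.
\end{Lem}

{\bf Proof.} Let $K=\ker P$. By \eqref{equiv}, every $P(X)$ preserves $K$, and hence also $K^\perp$. Taking $Y=X$ in \eqref{equiv} gives $P(X)X\in K$. So for $X\in K^\perp$ we have $P(X)X\in K\cap K^\perp=0$. The form $g(P(X)Y,Z)$ is therefore totally skew-symmetric on $K^\perp$, and by \eqref{cyc} it vanishes there. For $Y,Z\in K$ and any $X$, it vanishes by \eqref{cyc} as well. Thus for $X\in K^\perp$ the operator $P(X)$ is zero on both $K^\perp$ and $K$. This proves that $P=0$. \qed

\section{Proof of Theorem \ref{ThPP}}

In this section we write $R(U,U',Y,Y')=g(R(U,U')Y,Y')$. Each tensor $\nabla^jR$ vanishes when one of its arguments is $p$. For $j=0$ this follows from $R(\cdot,\cdot)p=0$. For larger $j$ it follows by induction: insertion of $p$ commutes with $\nabla$, and $\nabla_p\nabla^jR=\mathcal L_p\nabla^jR=0$ because $p$ is a parallel Killing field.

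Let $\rho$ be the curvature of the bundle $p^\perp/\Real p$. Identify the fiber at $x$ with $E$. Then $\nabla^d\rho$ at $x$ is an $\so(E)$-valued form on $V/\Real p$, given by
\begin{equation}\label{rho}
g\big(\nabla^d\rho(W_1,\dots,W_d;U,U')Y,Y'\big)=\nabla^dR(W_1,\dots,W_d;U,U',Y,Y'),\qquad Y,Y'\in E.
\end{equation}
In particular $\nabla^3\rho=0$. So it suffices to prove, for $d=2,1,0$, that
$$\nabla^{d+1}\rho=0\quad\text{implies}\quad\nabla^d\rho=0.$$

Assume that $\nabla^d\rho$ is parallel, and let $t$ be its value at $x$. Then $t$ is annihilated by $\g$ and, by Lemma \ref{LemInv}(2), by $p\wedge E$. Put
$$P(X)=t(q,\dots,q;q,X),\qquad X\in E.$$
The first Bianchi identity gives \eqref{cyc}. Next, $P(X)$ is the $\so(E)$-component of the element
$$(\nabla^d_{q,\dots,q}R)(q,X)\in\g\subset\so(E)+p\wedge E.$$
Both this element and its $p\wedge E$-component annihilate $t$, so $P(X)\cdot t=0$. Evaluating this equation on $(q,\dots,q;q,Y)$ and using $P(X)q=0$, we obtain \eqref{equiv}. By Lemma \ref{LemP}, $P=0$. As $t$ is skew-symmetric in its last two arguments, this means that
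\begin{equation}\label{Pzero}
t(q,\dots,q;q,\,\cdot\,)=0.
\end{equation}
We now deduce that $t=0$.

{\bf Case $d=2$.} The tensor $\nabla^2R$ is parallel, so by Lemma \ref{LemInv}(2) its value at $x$ satisfies the hypotheses of Lemma \ref{LemS}. By \eqref{rho}, $t$ vanishes on those quadruples from $E\cup\{q\}$ that contain $q$ at most twice. On the remaining quadruples it vanishes by \eqref{Pzero} and the skew-symmetry in the last two arguments.

{\bf Case $d=1$.} By \eqref{Pzero} and Lemma \ref{LemZ}, $t(Z;Z,\cdot)=0$ for all $Z$. So $t$ is totally skew-symmetric, and the second Bianchi identity gives $t=0$.

{\bf Case $d=0$.} By \eqref{Pzero} and Lemma \ref{LemZ}, $t(Z,\cdot)=0$ for all $Z$.

In each case the parallel field $\nabla^d\rho$ vanishes at $x$, hence everywhere. Thus $\rho=0$. \qed

\section{Proof of Theorem \ref{ThMain}}

We first recall the curvature of the metric \eqref{pp}, cf. \cite{AG}. A comma denotes partial differentiation with respect to the $x^i$. For the frame $p=\p_v$, $e_i=\p_{x^i}$, $q=\p_u-\frac12H\p_v$ one has
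$$\nabla p=0,\qquad \nabla e_i=\tfrac12H_{,i}\,du\otimes p,\qquad \nabla q=-\tfrac12\sum_iH_{,i}\,du\otimes e_i.$$
It follows that the forms $du$ and $\omega^i=du\wedge dx^i$ are parallel, and that
\begin{equation}\label{Rpp}
R(e_j,q)q=-\tfrac12\sum_lH_{,jl}\,e_l,\qquad
\nabla^mR=\tfrac12\sum_{i,j}\nabla^m(H_{,ij})\otimes\omega^i\otimes\omega^j,\quad m\geq0.
\end{equation}
In particular, if $H_{,ij}=2F_{ij}(u)$ depends only on $u$, then
\begin{equation}\label{Rplane}
\nabla^mR=\sum_{i,j}F^{(m)}_{ij}(u)\,(du)^{\otimes m}\otimes\omega^i\otimes\omega^j.
\end{equation}
This shows that the metrics in Theorem \ref{ThMain} are third-order symmetric.

Conversely, let $(M,g)$ be locally indecomposable and third-order symmetric. Passing to the universal cover, we may assume that $M$ is simply connected. By Theorems \ref{ThParal} and \ref{ThPP} and by (C), every point lies in a coordinate box on which $g$ has the form \eqref{pp}. By \eqref{Rpp}, each of the functions $f=H_{,ij}$ satisfies $\nabla^3f=0$.

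Since $\nabla_{e_i}e_j=0$, the function $f$ is a polynomial in $x^1,\dots,x^n$ for each fixed $u$. The Ricci identity for the form $df$ gives $df(R(e_j,q)q)=0$, that is, $\sum_lH_{,jl}f_{,l}=0$. Taking $f=H_{,ij}$ and summing over $j$, we get
$$\p_{x^i}\sum_{j,l}(H_{,jl})^2=0,\qquad i=1,\dots,n.$$
Real polynomials whose squares have a constant sum are constant. Hence $H_{,ij}=2F_{ij}(u)$, and
$$H(x,u)=\langle F(u)x,x\rangle+\langle G(u),x\rangle+K(u),$$
where now $x=(x^1,\dots,x^n)$. The parallel tensor $\nabla^2R$ vanishes nowhere. So \eqref{Rplane} gives $F(u)=H_2u^2+H_1u+H_0$ with constant symmetric matrices and $H_2\neq0$.

The terms $G$ and $K$ are removed in the usual way \cite{AG}. Choose $b(u)\in\Real^n$ and $c(u)\in\Real$ solving
$$2b''=2Fb+G,\qquad 2c'=-|b'|^2-\langle Fb,b\rangle-\langle G,b\rangle-K.$$
The substitution $x=y+b(u)$, $v=w-\langle b'(u),y\rangle+c(u)$ gives
$$g=2dwdu+\sum_{i=1}^n(dy^i)^2+\langle F(u)y,y\rangle(du)^2.$$
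A constant orthogonal transformation of $y$ makes $H_2$ diagonal. \qed

\medskip

{\bf Conclusion.} The proof applies without change when $\nabla^2R=0$ and $\nabla R\neq0$. It then gives $H_2=0$ and $H_1\neq 0$, which is the local classification of \cite{AG,BSS}. For $k\geq4$, Theorem \ref{ThParal} and the derivation of \eqref{Pzero} remain valid. However, the argument of Lemma \ref{LemS} only controls the components containing $q$ at most twice, which is not enough to deduce $\nabla^d\rho=0$ for $d\geq3$. We therefore do not obtain the classification in these orders.

\begin{thebibliography}{99}

\bibitem{AG} D.~V.~Alekseevsky, A.~S.~Galaev, {\it Two-symmetric Lorentzian manifolds}. J. Geom. Phys. 61 (2011), 2331--2340.

\bibitem{BBI} L.~B\'erard-Bergery, A.~Ikemakhen, {\it On the holonomy of Lorentzian manifolds}. Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.

\bibitem{BSS} O.~F.~Blanco, M.~S\'anchez, J.~M.~M.~Senovilla, {\it Structure of second-order symmetric Lorentzian manifolds}. J. Eur. Math. Soc. 15 (2013), 595--634.

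\bibitem{DO} A.~J.~Di~Scala, C.~Olmos, {\it The geometry of homogeneous submanifolds of hyperbolic space}. Math. Z. 237 (2001), 199--209.

\bibitem{Gal10} A.~S.~Galaev, {\it One component of the curvature tensor of a Lorentzian manifold}. J. Geom. Phys. 60 (2010), 962--971.

\bibitem{Gal} A.~S.~Galaev, {\it Classification of third-order symmetric Lorentzian manifolds}. Class. Quantum Grav. 32 (2015), 025001; arXiv:1407.3594.

\bibitem{ESI} A.~S.~Galaev, T.~Leistner, {\it Holonomy groups of Lorentzian manifolds: classification, examples, and applications}. In: Recent developments in pseudo-Riemannian geometry, ESI Lect. Math. Phys., Eur. Math. Soc., Z\"urich, 2008, 53--96.

\bibitem{GrL} S.~Greenwood, T.~Leistner, {\it Lorentzian homogeneous structures with indecomposable holonomy}. arXiv:2404.17470.

\bibitem{NO} K.~Nomizu, H.~Ozeki, {\it A theorem on curvature tensor fields}. Proc. Nat. Acad. Sci. USA 48 (1962), 206--207.

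\bibitem{Sen08} J.~M.~M.~Senovilla, {\it Second-order symmetric Lorentzian manifolds. I. Characterization and general results}. Class. Quantum Grav. 25 (2008), 245011; arXiv:math/0604113.

\bibitem{Sen23} J.~M.~M.~Senovilla, {\it Semi-Riemannian manifolds with linear differential conditions on the curvature}. arXiv:2308.15436.

\bibitem{Tanno} S.~Tanno, {\it Curvature tensors and covariant derivatives}. Ann. Mat. Pura Appl. 96 (1972), 233--241.

\bibitem{VW} L.~Vanhecke, T.~J.~Willmore, {\it Interaction of tubes and spheres}. Math. Ann. 263 (1983), 31--42.

\bibitem{Wu} H.~Wu, {\it On the de Rham decomposition theorem}. Illinois J. Math. 8 (1964), 291--311.

\end{thebibliography}

\end{document}
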